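\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cosoc}{cosoc}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Ind}{Ind}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
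\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\numberwithin{equation}{section}

\title[Parabolic induction from a segment]{An algorithm for parabolic induction from a segment to a classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a symplectic or a split odd special orthogonal group over a $p$-adic field. For every essentially square-integrable representation $\delta$ of a general linear group and every irreducible representation $\pi$ of $G$, we compute the socle of $\delta\rtimes\pi$ in terms of Langlands data, and we decide whether $\delta\rtimes\pi$ is irreducible. The main case is that of a self-dual $\delta$. There the answer is a closed formula, obtained by applying the matching rule for general linear groups to the symmetrical Langlands data of Lanard and M\'inguez. As an application, we compute the highest derivative of any irreducible representation with respect to a self-dual supercuspidal representation, a case left open by Jantzen and by Atobe--M\'inguez.
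\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{}
Let $F$ be a $p$-adic field. In 1980, A.~Zelevinsky \cite{Z} classified the irreducible representations of $\GL_n(F)$ by multisegments. A single segment $\Delta$ gives an essentially square-integrable representation $L(\Delta)$, and he showed that $L(\Delta)\times L(\Delta')$ is reducible exactly when the two segments are linked. In 2016, E.~Lapid and A.~M\'inguez \cite{LM} treated $L(\Delta)\times\tau$ for an \emph{arbitrary} irreducible $\tau$. They computed its socle, and they proved that it is irreducible if and only if certain matchings exist between the segments of $\tau$.

\subsection{}
Now let $G_n$ be $\Sp_{2n}(F)$ or the split group $\SO_{2n+1}(F)$. Its irreducible representations are classified by Langlands data \cite{Art}, so one can ask the same question. Given a segment $\Delta$ and the Langlands data of an irreducible representation $\pi$, what are the irreducible subrepresentations of $L(\Delta)\rtimes\pi$, and when is this representation irreducible?

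\subsection{}
The answer is known for special $\pi$. Reducibility was determined by M.~Tadi\'c \cite{T98} for $\pi$ supercuspidal, and by G.~Mui\'c \cite{Mu} for $\pi$ in the discrete series. Lapid and Tadi\'c \cite{LT} studied $\tau\rtimes\pi$ for general $\tau$ and supercuspidal $\pi$, and proposed going beyond supercuspidal $\pi$ as the next step. Using $A$-packets, H.~Atobe \cite{At-soc} answered both questions for $\pi$ of Arthur type, with any essentially Speh representation in place of $L(\Delta)$; see also \cite{BS}.

For arbitrary $\pi$, the available tool is the theory of derivatives. Atobe and M\'inguez \cite{AM} settled the case where $L(\Delta)$ is supercuspidal and \emph{not self-dual}. Derivatives also give the socle for $\Delta=[x,y]_\rho$ when $x+y<0$ or $x>0$, as in \cite{At-soc}. For self-dual $\rho$ and $x\in\frac12\Z$, they do not suffice in the range $-y\le x\le 0$, where shortening $\Delta$ leads to a self-dual segment. The smallest instance is $\rho\rtimes\pi$ with $\rho$ self-dual and supercuspidal. Its socle can be reducible, and no description of its constituents was known in general. This is the obstacle that confined C.~Jantzen \cite{J} to the half-integral case, and that \cite{AM} and \cite{LaM} avoid by using other derivatives.

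\subsection{}
In this article we answer the question for all $\Delta$ and all $\pi$. We follow T.~Lanard and M\'inguez \cite{LaM} and encode $\pi$ by a \emph{symmetrical} multisegment $\s=\s^\vee$ together with signs $\ep$. Their insight, in the case of the Aubert--Zelevinsky duality, is that a rule for general linear groups carries over to $G_n$ if it is applied to the whole of $\s$ and then corrected by parity. We show that the rule of \cite{LM} behaves in the same way. Our algorithm is defined in Section~\ref{sec:algo}. It has three cases.
\begin{itemize}
\item If $\Delta$ has negative center, the socle of $L(\Delta)\rtimes\pi$ is read off from a socle for a general linear group.
\item If $\Delta=\Delta^\vee$, we compare two integers. The first, $d$, is the number of segments left unmatched when the rule of \cite{LM} is applied to the negative part of $\s$. The second, $\mu$, is the multiplicity of $\Delta$ in $\s$, increased by one if $\Delta$ is of bad parity. Then $L(\Delta)\rtimes\pi$ is irreducible if $d<\mu$, is a sum of two irreducible representations if $d=\mu$, and is reducible with irreducible socle if $d>\mu$. In each case we give the Langlands data of the socle.
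\item Any other segment is shortened, by non-self-dual derivatives, until it is empty or one of the first two cases applies.
\end{itemize}
For self-dual $\Delta$ the criterion takes the following form. \emph{If $\Delta$ is of bad parity, $L(\Delta)\rtimes\pi$ is irreducible if and only if $L(\Delta)\times L(\s)$ is. If $\Delta$ is of good parity, $L(\Delta)\rtimes\pi$ is irreducible if and only if $\Delta$ occurs in $\s$ and $L(\Delta)\times L(\s-\Delta)$ is irreducible.} For tempered $\pi$ these products are always irreducible, and one recovers the usual criterion by Jordan blocks.

\subsection{}
Here is an example for odd orthogonal groups. Let $\rho$ be of symplectic type, and omit it from the notation. Take
\[
\Delta=[-1,1],\qquad \q=[-3,-2]+[-3,-1]+[-2,0],
\]
and let $\pi_m$ have multisegment $\q+\q^\vee+m\Delta$ and trivial signs. All three segments of $\q$ precede $\Delta$, and only $[-2,0]$ can serve as a partner for one of them. So $d=2$, while $\mu=m$. The socle of $L(\Delta)\times L(\q)$ is $L(\q^\sharp)$, with $\q^\sharp=[-3,1]+[-3,-1]+[-2,0]$. Let $\pi_m^\sharp$ be obtained from $\pi_m$ by replacing $\q$ with $\q^\sharp$. For $m\ge3$ we have $L(\Delta)\rtimes\pi_m=\pi_{m+2}$. For $m=2$ this representation is $\pi_4\oplus\pi_2^\sharp$. For $m\le1$ it is not semisimple, and its socle is $\pi_m^\sharp$.

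\subsection{}
In the self-dual case, Jacquet modules leave three possibilities for the socle. To choose between them, we study the intertwining operator
\[
L(\Delta)|\cdot|^s\rtimes\pi\longrightarrow L(\Delta)|\cdot|^{-s}\rtimes\pi
\]
at $s=0$. The open orbit of the geometric lemma bounds its pole from below. The upper bound is where the symmetrization is needed. Each decomposition $\s=\n+\n^\vee+\s'$ exhibits $\pi$ as a constituent of some $L(\n)\rtimes\pi'$, and so bounds the pole. The Langlands classification takes $\n$ negative, and the resulting bound is too weak. We take half of the unmatched segments from the negative side of $\s$ and the other half from the positive side. Each copy of $\Delta$ in $\n$ can then be used in two matchings, and the two bounds agree.

Our use of leading coefficients of intertwining operators is modelled on the theory of $R$-matrices of Kang, Kashiwara, Kim and Oh \cite{KKKO}. The shortening argument in the third case is the one used in \cite{LM} and \cite{At-soc}.

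\subsection{}
We give two applications. The first is a formula for the highest $\rho$-derivative of any irreducible representation when $\rho$ is self-dual, including its order and its multiplicity (Theorem~\ref{thm:der}). Together with \cite{AM}, this determines the highest derivatives with respect to all supercuspidal representations. The second, which uses the algorithm of \cite{LaM}, is an irreducibility criterion for induction from a Zelevinsky segment representation, for instance a character of $\GL_k(F)$, and an arbitrary $\pi$ (Corollary~\ref{cor:Z}).

\subsection{}
Some questions remain. For non-self-dual $\Delta$ our criterion is a finite recursion, and we do not put it in closed form. We do not determine all the composition factors when $L(\Delta)\rtimes\pi$ is not semisimple. We also do not treat Speh or ladder representations in place of $L(\Delta)$. Finally, like \cite{AM} and \cite{LaM}, we depend on the endoscopic classification; see \cite{AGIKMS} for its status.

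\subsection{}
Sections~\ref{sec:GL} and~\ref{sec:G} collect what we need about general linear and classical groups. Section~\ref{sec:algo} contains the algorithm and the main theorem. Its three cases are proved in Sections~\ref{sec:neg}, \ref{sec:sd} and~\ref{sec:rest}. Section~\ref{sec:der} is about self-dual derivatives.

\section{Representation theory of $\GL_n(F)$}\label{sec:GL}

\subsection{}
Representations are smooth, complex and of finite length. Induction and Jacquet functors are normalized. A \emph{constituent} is an irreducible subquotient. A representation is \emph{SI} if its socle is irreducible and occurs only once as a constituent. Note that an SI representation whose cosocle is isomorphic to its socle is irreducible. By the \emph{support} of an irreducible representation of $\GL_n(F)$ we mean its supercuspidal support, counted with multiplicities.

\subsection{Classification}
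For $\rho$ unitary supercuspidal and $y-x\in\Z_{\ge0}$, the segment $\Delta=[x,y]_\rho$ is the set $\{\rho|\cdot|^x,\dots,\rho|\cdot|^y\}$. Its center is $c(\Delta)=(x+y)/2$. We call $\Delta$ negative, centered or positive according to the sign of $c(\Delta)$. We put $\Delta^\vee=[-y,-x]_{\rho^\vee}$ and $\Delta^-=[x,y-1]_\rho$. The segment $[u,v]_\rho$ \emph{precedes} $\Delta$, written $[u,v]_\rho\prec\Delta$, if $u-x\in\Z$, $u<x\le v+1$ and $v<y$. Two segments are \emph{linked} if one precedes the other.

Let $L(\Delta)$ be the socle of $\rho|\cdot|^y\times\dots\times\rho|\cdot|^x$, and let $Z(\Delta)$ be its cosocle. The non-zero Jacquet modules of $L(\Delta)$ with two blocks are
\[
L([z,y]_\rho)\otimes L([x,z-1]_\rho),\qquad z=x,x+1,\dots,y+1.
\]
We call $[z,y]_\rho$ an \emph{upper part} of $\Delta$ and $[x,z-1]_\rho$ a \emph{lower part}. They may be empty.

Let $\n=\Delta_1+\dots+\Delta_r$ be a multisegment, numbered so that no segment precedes an earlier one. Then $\tilde\lambda(\n)=L(\Delta_1)\times\dots\times L(\Delta_r)$ depends only on $\n$ and is SI. Its socle is denoted $L(\n)$. Its other constituents are of the form $L(\n')$, where $\n'$ is obtained from $\n$ by repeatedly replacing two linked segments with their union and intersection \cite{Z}. If no segment of $\n'$ precedes a segment of $\n$, then $L(\n+\n')=\soc(L(\n)\times L(\n'))$.

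\subsection{The Lapid--M\'inguez criterion}\label{sub:LM}
Let $\Delta=[x,y]_\rho$ and $\n=\sum_i\Delta_i$. Put
\begin{align*}
A&=\{i:\Delta_i\prec\Delta\},\\
B&=\{i:\Delta_i=[u,v]_\rho\text{ with }u-x\in\Z\text{ and }u\le x\le v\le y\}.
\end{align*}
A \emph{matching} is an injective map $f$ from a subset of $A$ to $B$ such that $\Delta_i\prec\Delta_{f(i)}$ for all $i$ in its domain.

\begin{defi}
The \emph{defect} $d_\Delta(\n)$ is the smallest possible number of elements of $A$ outside the domain of a matching.
\end{defi}

A copy of $\Delta$ belongs to $B$ but not to $A$, and it can be matched with any element of $A$. Hence
\begin{equation}\label{eq:defect}
d_\Delta(\n+j\Delta)=\max\{d_\Delta(\n)-j,0\}.
\end{equation}

\begin{thm}[{\cite{LM}}]\label{thm:LM}
The representations $L(\Delta)\times L(\n)$ and $L(\n)\times L(\Delta)$ are SI, and the socle of each is the cosocle of the other. They are irreducible if and only if $d_\Delta(\n)=d_{\Delta^\vee}(\n^\vee)=0$.
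\end{thm}

The criterion is stated in \cite{LM} for the Zelevinsky classification, and the Zelevinsky involution gives the form above. The multisegment of $\soc(L(\Delta)\times L(\n))$ is computed in \cite{LM}; see also \cite{CP}.

\section{Representation theory of classical groups}\label{sec:G}

\subsection{}
Fix one of the two families $G_n$. Let $\tau$ and $\pi$ be irreducible representations of a general linear group and of some $G_n$. Then $\tau\rtimes\pi$ and $\tau^\vee\rtimes\pi$ have the same constituents, and the MVW functor gives (see \cite[\S2.4]{AM})
\begin{equation}\label{eq:MVW}
\cosoc(\tau\rtimes\pi)\simeq\soc(\tau^\vee\rtimes\pi).
\end{equation}
We also use \emph{Tadi\'c's formula} \cite{T95}. It says that the semisimplified Jacquet module of $\tau\rtimes\pi$ along a maximal parabolic subgroup is the sum of the terms
\begin{equation}\label{eq:Tadic}
(\tau_1\times\tau_3^\vee\times\tau_4)\otimes(\tau_2\rtimes\pi')
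\end{equation}
of the appropriate degree. Here $\tau_1\otimes\tau_2\otimes\tau_3$ and $\tau_4\otimes\pi'$ run over the constituents of the Jacquet modules of $\tau$ and of $\pi$.

\subsection{Symmetrization}
A self-dual segment $[-a,a]_\rho$ is \emph{good} if the parameter $\rho\boxtimes S_{2a+1}$ has the same type, orthogonal or symplectic, as the dual group of $G_n$. Otherwise it is \emph{bad}.

An irreducible representation $\pi$ of $G_n$ is the socle of a unique standard module $\Std(\pi)=\tilde\lambda(\m)\rtimes\pi_t$, where $\m$ consists of negative segments and $\pi_t$ is tempered. Let $(\phi,\eta)$ be the enhanced parameter of $\pi_t$ \cite{Art}. As in \cite[\S4.6]{LaM}, set
\[
\s=\m+\m^\vee+\sum_{\rho\boxtimes S_{2a+1}\subset\phi}[-a,a]_\rho,
\]
the sum being taken with multiplicities. View $\eta$ as a function $\ep$, with values $\pm1$, on the set of good segments that occur in $\s$. We write $\pi=L(\s,\ep)$ and call $\s$ the multisegment of $\pi$.

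Bad segments have even multiplicity in $\s$. The representation $\pi$ is in the discrete series exactly when $\s$ is a sum of distinct good segments. If $\s=\n+\n^\vee+\s'$, then $\s'$ and the restriction of $\ep$ are again the data of an irreducible representation, which we write $L(\s',\ep)$. If $\pi$ is tempered and $\Delta$ is centered, then by \cite[Proposition 2.4.3]{Art}
\begin{equation}\label{eq:temp}
L(\Delta)\rtimes L(\s,\ep)\simeq\bigoplus_{\ep'}L(\s+\Delta+\Delta^\vee,\ep'),
\end{equation}
where $\ep'$ runs over the extensions of $\ep$. There are two extensions if $\Delta$ is good and does not occur in $\s$, and one otherwise.

The next lemma is due to Tadi\'c \cite{T09}. We recall the argument.

\begin{lem}\label{lem:sum}
Let $\n$ be any multisegment. The constituents of $L(\n)\rtimes L(\s,\ep)$ with multisegment $\s+\n+\n^\vee$ are the $L(\s+\n+\n^\vee,\ep')$, where $\ep'$ extends $\ep$. Each of them occurs once.
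\end{lem}

\begin{proof}
Put $\|\n\|=\sum_{\Gamma\in\n}\deg(\Gamma)c(\Gamma)^2$, where $\deg(\Gamma)=k$ if $L(\Gamma)$ is a representation of $\GL_k(F)$. In a standard module of $\GL_k(F)$ or of $G_n$, this quantity is strictly larger for the socle than for any other constituent \cite[XI.2.13]{BW}. By \eqref{eq:temp}, in the Grothendieck group,
\[
\tilde\lambda(\n)\rtimes\Std(L(\s,\ep))=\sum_{\ep'}\Std(L(\s+\n+\n^\vee,\ep')).
\]
So the assertion holds for the left-hand side, and $\|\cdot\|\le\|\s\|+2\|\n\|$ on all its constituents. Now apply this bound to $L(\n_1)\rtimes\pi_1$, where $L(\n_1)$ and $\pi_1$ are constituents of the two standard modules. It shows that the multisegment $\s+\n+\n^\vee$ can only appear when both are the socles.
\end{proof}

\subsection{Derivatives}\label{sub:der}
Let $\rho$ be supercuspidal. The derivative $D_\rho^{(k)}(\Pi)$ of a representation $\Pi$ of $G_n$ is the coefficient of $\rho^k=\rho\times\dots\times\rho$ in its semisimplified Jacquet module. The last non-zero one is the \emph{highest} derivative, and $\Pi$ is \emph{$\rho$-reduced} if $D^{(1)}_\rho(\Pi)=0$.

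Suppose that $\rho$ is not self-dual and that $\pi$ is irreducible. By \cite[\S3.2]{AM}, the representation $S_\rho^{(r)}(\pi)=\soc(\rho^r\rtimes\pi)$ is irreducible, the highest derivative $D_\rho^{(k)}(\pi)$ is irreducible, and $\pi=S^{(k)}_\rho(D^{(k)}_\rho(\pi))$. We extend $S^{(r)}_\rho$ additively to semisimple representations. Both operations are computed on Langlands data in \cite[Propositions 2.6 and 6.1, Theorems 7.1 and 7.4]{AM}; see \cite[\S9]{LaM} for the derivatives in symmetrical form. These formulas are needed to run the third case of the algorithm, but our proofs do not use them.

\section{Definition of the algorithm}\label{sec:algo}

Let $\Delta=[x,y]_\rho$ and $\pi=L(\s,\ep)$. We define a semisimple representation $\Soc(\Delta,\pi)$.

\subsection{Low segments}\label{sub:low}
Suppose that $\Delta$ is negative or self-dual. Put
\[
Q=\{[u,v]_\rho:u-x\in\Z,\ u\le x,\ v\le y\}.
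\]
A segment is \emph{low} if it is negative and belongs to $Q$. Thus every element of $Q$ is low, except $\Delta$ itself in the self-dual case. A multisegment is low if all its segments are. Let $\q$ be the sum of the low segments of $\s$, and write
\[
\s=\q+\q^\vee+\rr,\qquad X=L(\q),\qquad T=L(\rr,\ep).
\]
Define $\q^\sharp$ by $L(\q^\sharp)=\soc(L(\Delta)\times X)$. When $\q^\sharp$ is low, put
\[
\pi^\sharp=L(\q^\sharp+(\q^\sharp)^\vee+\rr,\ep).
\]

\subsection{The negative case}
Suppose that $c(\Delta)<0$. The set $Q$ is stable under the union and intersection of linked segments, so $\q^\sharp$ is low. We set $\Soc(\Delta,\pi)=\pi^\sharp$.

\subsection{The self-dual case}\label{sub:defsd}
Suppose that $\Delta=\Delta^\vee$. Let $m$ be the multiplicity of $\Delta$ in $\s$. Let $\beta=0$ if $\Delta$ is good and $\beta=1$ if it is bad. Put
\[
d=d_\Delta(\q),\qquad\mu=m+\beta,\qquad\pi^+=\bigoplus_{\ep'}L(\s+2\Delta,\ep'),
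\]
where $\ep'$ runs over the extensions of $\ep$. So $\pi^+$ is irreducible if $\mu>0$, and has length two if $\mu=0$. We will see in Lemma~\ref{lem:K} that $\q^\sharp$ is low when $d>0$. We set
\[
\Soc(\Delta,\pi)=\begin{cases}
\pi^+&\text{if }d<\mu\text{ or }d=\mu=0,\\
\pi^+\oplus\pi^\sharp&\text{if }d=\mu>0,\\
\pi^\sharp&\text{if }d>\mu.
\end{cases}
\]

\subsection{The remaining case}\label{sub:defrest}
Suppose that $c(\Delta)\ge0$ and $\Delta\ne\Delta^\vee$. Then $\rho'=\rho|\cdot|^y$ is not self-dual. Let $\pi_0=D^{(k)}_{\rho'}(\pi)$ be the highest derivative. We set, recursively,
\[
\Soc(\Delta,\pi)=S^{(k+1)}_{\rho'}\bigl(\Soc(\Delta^-,\pi_0)\bigr),
\]
with the convention $\Soc(\emptyset,\pi_0)=\pi_0$.

\begin{ex}
Let $\pi$ be the trivial representation of $\Sp_2(F)$ and let $\rho$ be the trivial character, so that $\s=[-1,-1]+[0,0]+[1,1]$. For $\Delta=[0,0]$ we have $d=\mu=1$. The two summands of $\Soc(\Delta,\pi)$ have multisegments $\s+2[0,0]$ and $[-1,0]+[0,0]+[0,1]$. Since $\pi$ is $|\cdot|$-reduced, $\Soc([0,1],\pi)$ is obtained by applying $S^{(1)}_{|\cdot|}$ to them.
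\end{ex}

\subsection{Main Theorem}

\begin{thm}\label{thm:main}
Let $\Delta$ be a segment and let $\pi$ be an irreducible representation of $G_n$. Then
\[
\soc(L(\Delta)\rtimes\pi)\simeq\Soc(\Delta,\pi).
\]
Moreover:
\begin{enumerate}
\item If $\Delta=\Delta^\vee$, then $L(\Delta)\rtimes\pi$ is irreducible if and only if $d<\mu$, and is semisimple if and only if $d\le\mu$.
\item If $\Delta\ne\Delta^\vee$, then $L(\Delta)\rtimes\pi$ is irreducible if and only if $\Soc(\Delta,\pi)\simeq\Soc(\Delta^\vee,\pi)$.
\end{enumerate}
\end{thm}

By \eqref{eq:MVW}, the cosocle of $L(\Delta)\rtimes\pi$ is $\Soc(\Delta^\vee,\pi)$.

\begin{cor}
Let $\Delta$ be self-dual and let $\pi=L(\s,\ep)$. If $\Delta$ is bad, $L(\Delta)\rtimes\pi$ is irreducible if and only if $L(\Delta)\times L(\s)$ is irreducible. If $\Delta$ is good, it is irreducible if and only if $\Delta$ occurs in $\s$ and $L(\Delta)\times L(\s-\Delta)$ is irreducible. In particular, its reducibility depends only on the $L$-packet of $\pi$.
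\end{cor}

\begin{proof}
The sets $A$ and $B$ only involve segments of $Q$. So \eqref{eq:defect} gives $d_\Delta(\s-j\Delta)=\max\{d-m+j,0\}$ for $0\le j\le m$. As $\s-j\Delta$ is symmetrical, the corollary follows from Theorems~\ref{thm:LM} and~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:Z}
Let $\hat\pi$ be the Aubert--Zelevinsky dual of $\pi$. Then $Z(\Delta)\rtimes\pi$ is irreducible if and only if the pair $(\Delta,\hat\pi)$ satisfies the criterion of Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
Up to sign, the duality commutes with induction in the Grothendieck group, preserves irreducibility, and sends $Z(\Delta)$ to $L(\Delta)$ \cite{Au}.
\end{proof}

The symmetrical data of $\hat\pi$ are exactly the output of the algorithm of \cite{LaM}, so this criterion is also explicit.

\section{Proof in the negative case}\label{sec:neg}

We keep the notation of Paragraph~\ref{sub:low}. Until Paragraph~\ref{sub:endneg}, the segment $\Delta$ may be negative or self-dual.

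\subsection{A linear form on supports}
We will use three properties of $Q$. A segment that precedes an element of $Q$ is low. A non-empty proper lower part of an element of $Q$ is low. A segment that has an upper part in $Q$ is itself in $Q$.

Fix an integer $C$ greater than twice the length of every segment under consideration. For $z\in x+\Z$, put
\[
\theta(\rho|\cdot|^z)=\begin{cases}-2&\text{if }z<x,\\-1&\text{if }z=x,\\0&\text{if }x<z\le y,\\C&\text{if }z>y.\end{cases}
\]
If $\Delta$ is self-dual, increase the value at $z=y$ by one. Put $\theta=0$ on all other supercuspidal representations. Extend $\theta$ additively to supports, and so to segments and irreducible representations. For a segment $\Gamma$, one checks directly that
\begin{equation}\label{eq:theta}
\theta(\Gamma)<0\iff\Gamma\text{ is low}.
\end{equation}
If $\Delta$ is self-dual, then $\theta(\Delta)=0$, and $\theta=1$ on the non-empty proper upper parts of $\Delta$.

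\begin{lem}\label{lem:T}
Let $\tau\otimes T'$ be a constituent of a Jacquet module of $T$. Then the support of $\tau$ is a sum of segments that are not low. In particular $\theta(\tau)\ge0$. If $\Delta$ does not occur in $\rr$, these segments can be chosen outside $Q$.
\end{lem}

\begin{proof}
Apply \eqref{eq:Tadic} to $\Std(T)$, whose tempered part is $\pi_t$. The support of $\tau$ is a sum of upper parts of non-centered segments of $\rr$ and of the support of some $L(\n)$, where $L(\n)\otimes T''$ occurs in a Jacquet module of $\pi_t$. The non-centered segments of $\rr$ are outside $Q$, and so are their upper parts.

Let $\Gamma$ be a segment of $\n$ with minimal center. It can be placed first in $\tilde\lambda(\n)$, so $L(\Gamma)$ is the first factor of a constituent of a Jacquet module of $\pi_t$. By Casselman's criterion, $c(\Gamma)\ge0$. Hence no segment of $\n$ is low.

Finally, suppose that $\Delta$ is self-dual and occurs in $\n$. Then we can take $\Gamma=\Delta$. The part of a Jacquet module of $\pi_t$ with unitary central exponents is a tempered direct summand \cite[III.3]{W}, and $L(\Delta)$ is the only irreducible tempered representation with support $\Delta$. So $\pi_t\hookrightarrow L(\Delta)\rtimes\pi_t'$ for some tempered $\pi_t'$. By \eqref{eq:temp}, $\Delta$ occurs in $\rr$.
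\end{proof}

\begin{lem}\label{lem:low}
Let $K$ be a representation of a general linear group whose constituents all have the same support and have low multisegments. Consider the constituents of the Jacquet module of $K\rtimes T$ whose first factor has this support. They are exactly those of $K\otimes T$, with the same multiplicities.

If moreover $K$ is SI with socle $L(\n)$, then $K\rtimes T$ is SI with socle $L(\n+\n^\vee+\rr,\ep)$.
\end{lem}

\begin{proof}
Let $\tau$ be a constituent of $K$, and consider a term \eqref{eq:Tadic} for $\tau\rtimes T$. If its first factor has the same support as $\tau$, then
\[
\theta(\tau_3^\vee)+\theta(\tau_4)=\theta(\tau_2)+\theta(\tau_3).
\]
The supports of $\tau_3$ and of $\tau_2\times\tau_3$ are sums of lower parts of low segments, hence sums of low segments. The dual of a low segment is positive. So the left-hand side is non-negative, by \eqref{eq:theta} and Lemma~\ref{lem:T}. The right-hand side is negative unless $\tau_1=\tau$. This proves the first assertion.

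By Frobenius reciprocity, every irreducible subrepresentation of $K\rtimes T$ has $L(\n)\otimes T$ in its Jacquet module. This constituent occurs only once for $K\rtimes T$, which is therefore SI. No segment of $\rr$ precedes a segment of $\n$. So $L(\n)\rtimes T$ embeds in the standard module of $L(\n+\n^\vee+\rr,\ep)$, and this identifies the socle.
\end{proof}

Taking $K=X$, we get $\pi\hookrightarrow X\rtimes T$. Hence
\begin{equation}\label{eq:embed}
L(\Delta)\rtimes\pi\hookrightarrow L(\Delta)\times X\rtimes T.
\end{equation}

\subsection{End of the proof}\label{sub:endneg}

\begin{prop}\label{prop:neg}
If $c(\Delta)<0$, then $L(\Delta)\rtimes\pi$ is SI with socle $\pi^\sharp$.
\end{prop}

\begin{proof}
The representation $K=L(\Delta)\times X$ is SI by Theorem~\ref{thm:LM}, and its constituents have low multisegments. Apply Lemma~\ref{lem:low} and \eqref{eq:embed}.
\end{proof}

\section{Proof in the self-dual case}\label{sec:sd}

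In this section $\Delta=[-a,a]_\rho$ is self-dual. We write
\[
\delta=L(\Delta),\qquad\delta_s=\delta|\cdot|^s,\qquad I=\delta\rtimes\pi.
\]
By \eqref{eq:MVW}, the socle and the cosocle of $I$ are isomorphic. We first list the possible shapes of $I$. We then attach an intertwining operator to $\pi$, determine its behaviour at $s=0$, and use it to select the shape.

\subsection{The possible socles}
Put $Y=L(\q+\Delta)$. It is the socle of $X\times\delta$ and the cosocle of $\delta\times X$. Let $K$ be the kernel of $\delta\times X\twoheadrightarrow Y$. By Theorem~\ref{thm:LM} and \eqref{eq:defect},
\begin{equation}\label{eq:comm}
\delta\times L(\q+j\Delta)\text{ is irreducible}\iff j\ge d.
\end{equation}
In particular, $K=0$ if and only if $d=0$.

\begin{lem}\label{lem:K}
Suppose that $d>0$. Then the constituents of $K$ have low multisegments. In particular $\q^\sharp$ is low, and $K\rtimes T$ is SI with socle $\pi^\sharp$.
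\end{lem}

\begin{proof}
Let $L(\n)$ be a constituent of $\delta\times X$. All the segments of $\n$ lie in $Q$. If $\Delta$ is one of them, then $L(\n)\hookrightarrow L(\n-\Delta)\times\delta$. So the Jacquet module of $L(\n)$ has a constituent with second factor $\delta$.

In the Jacquet module of $\delta\times X$, the support of a second factor is a sum of lower parts of $\Delta$ and of the segments of $\q$. All the non-empty ones have $\theta<0$, except $\Delta$. So $X\otimes\delta$ is the only constituent with second factor $\delta$, and it occurs once. It comes from $Y$. This proves the first assertion. The rest follows from Lemma~\ref{lem:low}, because $K$ is SI with socle $L(\q^\sharp)$.
\end{proof}

Write $\Std(\pi)=\tilde\lambda(\m)\rtimes\pi_t$. A negative segment that is not low is not linked to $\Delta$. Therefore, for $j\ge0$,
\begin{equation}\label{eq:std}
X\times\delta^j\rtimes T\hookrightarrow\tilde\lambda(\q)\times\delta^j\times\tilde\lambda(\m-\q)\rtimes\pi_t\simeq\tilde\lambda(\m)\times\delta^j\rtimes\pi_t.
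\end{equation}
By \eqref{eq:temp}, the right-hand side is the direct sum of the standard modules of the $L(\s+2j\Delta,\ep')$, where $\ep'$ extends $\ep$. In particular, $\soc(Y\rtimes T)$ embeds in $\pi^+$.

\begin{lem}\label{lem:small}
\begin{enumerate}
\item A semisimple subrepresentation of $I$ whose constituents have multisegment $\s+2\Delta$ is a direct summand of $I$. If it is the whole socle, then $I\simeq\pi^+$.
\item If $d=0$, or if $d=1$ and $m\ge2$, then $I\simeq\pi^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each of its constituents is also a quotient of $I$, and occurs only once in $I$ by Lemma~\ref{lem:sum}. So this subrepresentation injects into $\cosoc(I)$, and it is a direct summand. If it is the whole socle, a complement has zero socle and is zero. Then $I\simeq\pi^+$ by Lemma~\ref{lem:sum}.

(2) If $d=0$, then $I\hookrightarrow Y\rtimes T$ by \eqref{eq:embed}, and (1) applies.

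Suppose that $d=1$ and $m\ge2$, and put $T'=L(\rr-2\Delta,\ep)$. Apply \eqref{eq:std} to $L(\s-2\Delta,\ep)$. With $j=1$, it embeds $Y\rtimes T'$ in a representation that contains $\pi$ exactly once, and as a subrepresentation. By Lemma~\ref{lem:sum}, $\pi$ is a constituent of $Y\rtimes T'$. Hence $\pi\hookrightarrow Y\rtimes T'$. By \eqref{eq:comm}, we get
\[
I\hookrightarrow\delta\times Y\rtimes T'\simeq Y\times\delta\rtimes T'\hookrightarrow X\times\delta^2\rtimes T'.
\]
Now \eqref{eq:std} with $j=2$ shows that every irreducible subrepresentation of $I$ has multisegment $\s+2\Delta$, and (1) applies again.
\end{proof}

\begin{prop}\label{prop:three}
Suppose that $d>0$. Then one of the following holds:
\[
\text{\rm(a) }I\simeq\pi^+;\qquad\text{\rm(b) }I\simeq\pi^+\oplus\pi^\sharp;\qquad\text{\rm(c) }\soc(I)\simeq\pi^\sharp.
\]
\end{prop}

\begin{proof}
View $I$ inside the middle term of the exact sequence
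\[
0\to K\rtimes T\to\delta\times X\rtimes T\to Y\rtimes T\to0.
\]
Then $\soc(I)$ embeds in $\pi^\sharp\oplus\pi^+$. Suppose that (c) fails. By Lemma~\ref{lem:small}(1), we can write $I=\pi_1\oplus I'$, where $\pi_1$ is an irreducible summand of $\pi^+$. The socle and the cosocle of $I'$ are isomorphic. So $I'$ is irreducible as soon as it is SI.

Suppose that $\mu>0$. Then $\pi_1=\pi^+$, which is not a constituent of $I'$. So the image of $I'$ in $Y\rtimes T$ is zero, and $I'\subset K\rtimes T$. By Lemma~\ref{lem:K}, $I'$ is zero or $\pi^\sharp$.

Suppose that $\mu=0$. We claim that $L(\q^\sharp)\otimes T$ occurs exactly twice in the Jacquet module of $\delta\times X\rtimes T$. By \eqref{eq:Tadic}, a first factor in this module is a constituent of
\[
L(\Gamma)\times L(\Gamma')\times\tau_1\times\tau_3^\vee\times\tau_4.
\]
Here $\Gamma$ and $\Gamma'$ are upper parts of $\Delta$, the constituent $\tau_1\otimes\tau_2\otimes\tau_3$ comes from $X$, and $\tau_4$ comes from $T$. Assume that this product has the same support as $\delta\times X$, so that its value under $\theta$ is $\theta(X)$. We have $\theta(\tau_1)\ge\theta(X)$, with equality only if $\tau_1=X$, and $\theta\ge0$ on the four other factors. So $\tau_1=X$, and each of $\Gamma$ and $\Gamma'$ is empty or equal to $\Delta$. If both were empty, $\tau_4$ would have support $\Delta$. This contradicts Lemma~\ref{lem:T}, because $m=0$ and every subsegment of $\Delta$ containing $\rho|\cdot|^{-a}$ lies in $Q$. There remain two terms, both equal to $(\delta\times X)\otimes T$. This proves the claim.

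By \eqref{eq:embed} and Frobenius reciprocity, every irreducible subrepresentation of $I$ has $L(\q^\sharp)\otimes T$ in its Jacquet module. One of the two copies comes from $\pi_1$, so $I'$ has at most one. Since $I'$ contains the other constituent of $\pi^+$, it is non-zero. Hence it is SI, so irreducible, and (a) holds.
\end{proof}

\subsection{Intertwining operators}
We use the standard intertwining operators \cite[IV]{W}. For representations $\tau$ of a general linear group and $\Pi$ of $G_n$, they are meromorphic families
\begin{gather*}
M_+(s,\tau):\delta_s\times\tau\to\tau\times\delta_s,\qquad M_-(s,\tau):\tau\times\delta_s\to\delta_s\times\tau,\\
M(s,\Pi):\delta_s\rtimes\Pi\to\delta_{-s}\rtimes\Pi.
\end{gather*}
We realize them on spaces independent of $s$, by restriction to a maximal compact subgroup. Poles and leading coefficients are always taken at $s=0$. The operators are functorial in $\tau$ and $\Pi$, so they pass to subquotients. They factor in the usual way when $\tau$ or $\Pi$ is induced. In particular, for irreducible $\tau$ and up to a non-zero constant,
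\begin{equation}\label{eq:factor}
M(s,\tau\rtimes\Pi)=(M_-(-s,\tau)\rtimes1)\circ(1\times M(s,\Pi))\circ(M_+(s,\tau)\rtimes1).
\end{equation}

Let $\tau$ be irreducible. Let $p_\pm(\tau)$ be the order of the pole of $M_\pm(s,\tau)$, and let $r_\pm(\tau)\ne0$ be its leading coefficient. Write $n_z$ for the multiplicity of $\rho|\cdot|^z$ in a support. The composite $M_-(s,\tau)M_+(s,\tau)$ is a scalar function, with a pole of order
\[
\kappa(\tau)=n_a(\tau)+n_{-a}(\tau)-n_{a+1}(\tau)-n_{-a-1}(\tau).
\]
Indeed, this order is additive in the supports of $\delta$ and $\tau$. For two supercuspidal representations it is $2$ if they are equal, $-1$ if they differ by $|\cdot|^{\pm1}$, and $0$ otherwise. Put
\[
\dd(\tau)=p_+(\tau)+p_-(\tau)-\kappa(\tau)\ge0.
\]
The composite $r_-(\tau)r_+(\tau)$ is a non-zero scalar if $\dd(\tau)=0$, and is zero otherwise. By Theorem~\ref{thm:LM}, it follows that $\dd(\tau)=0$ if and only if $\delta\times\tau$ is irreducible. For $\tau=\delta$ we have $p_+=p_-$ by symmetry. So $p_\pm(\delta)=1$, and the $r_\pm(\delta)$ are scalars.

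We normalize the operator for $\pi=L(\s,\ep)$ by a power of $s$ read off from $\s$:
\[
N(s,\pi)=s^{w(\s)}M(s,\pi),\qquad w(\s)=n_a(\s)-n_{a+1}(\s)+\beta.
\]
Note that $w(\s+\n+\n^\vee)=w(\s)+\kappa(L(\n))$. Also, $n_a-n_{a+1}$ is the number of segments ending at $\rho|\cdot|^a$ minus the number beginning at $\rho|\cdot|^{a+1}$. Apart from $\Delta$, such a segment is low or has a low dual. Hence $w(\rr)=\mu$, and
\begin{equation}\label{eq:w}
w(\s)=\mu+\kappa(X).
\end{equation}

\begin{defi}
We say that $\pi$ is \emph{regular} if $N(s,\pi)$ is holomorphic at $0$. We say that it is \emph{scalar} if, in addition, $N(0,\pi)$ is a scalar.
\end{defi}

\begin{lem}\label{lem:transfer}
Suppose that $\s=\n+\n^\vee+\s'$. Put $\tau=L(\n)$ and $\pi'=L(\s',\ep)$.
\begin{enumerate}
\item If $\dd(\tau)=0$ and $\pi'$ is regular (resp.\ scalar), then so is $\pi$.
\item If $\dd(\tau)=1$ and $\pi'$ is scalar, then $\pi$ is regular.
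\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sum}, $\pi$ is a constituent of $\tau\rtimes\pi'$. Put $U_\pm(s)=s^{p_\pm(\tau)}M_\pm(s,\tau)$. By \eqref{eq:factor}, up to a constant, $N(s,\pi)$ is induced on a subquotient by
\[
s^{-\dd(\tau)}\,(U_-(-s)\rtimes1)\circ(1\times N(s,\pi'))\circ(U_+(s)\rtimes1).
\]
If $\pi'$ is regular, the composite of the three operators is holomorphic at $0$. If $\pi'$ is scalar, its value at $0$ is a multiple of $r_-(\tau)r_+(\tau)\rtimes1$. This is a scalar in case (1), and zero in case (2).
\end{proof}

\begin{lem}\label{lem:unit}
The composite $N(-s,\pi)N(s,\pi)$ is a scalar function that is holomorphic and non-zero at $0$. If $d=0$, then $\pi$ is regular. If $d=0<\mu$, then $\pi$ is scalar.
\end{lem}

\begin{proof}
Suppose first that $\pi$ is in the discrete series, so that $w(\s)=\mu\in\{0,1\}$. By Harish-Chandra's theory \cite{Si,W}, the operator $M(s,\pi)$ has a pole of order $p\in\{0,1\}$, and $M(-s,\pi)M(s,\pi)$ is a scalar function with a pole of order $2p$. Moreover, $p=1$ if and only if $\delta\rtimes\pi$ is irreducible. By \eqref{eq:temp}, $p=\mu$. So $\pi$ is regular, and the first assertion holds for it.

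In general, write $\s=\n+\n^\vee+\s'$, where $\s'$ is a sum of distinct good segments and $\n$ has no positive segment. The first assertion follows from the case of $L(\s',\ep)$, by \eqref{eq:factor} and the definition of $\kappa$. If $d=0$, then $d_\Delta(\n)=d_\Delta(\n^\vee)=0$. So $\dd(L(\n))=0$, and $\pi$ is regular by Lemma~\ref{lem:transfer}. If also $\mu>0$, then $I$ is irreducible by Lemma~\ref{lem:small}, so $\pi$ is scalar.
\end{proof}

\subsection{The open orbit}

\begin{lem}\label{lem:open}
Let $\tau$, $\tau_1$, $\tau_2$ and $\pi'$ be irreducible.
\begin{enumerate}
\item If $\tau\hookrightarrow\tau_1\times\tau_2$, then $p_-(\tau)\ge p_-(\tau_1)$ and $p_+(\tau)\ge p_+(\tau_2)$.
\item Suppose that $\pi\hookrightarrow\tau\rtimes\pi'$. If $\pi$ is regular, then $p_-(\tau)\le w(\s)$. If $\pi$ is scalar, then $p_-(\tau)<w(\s)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be a reductive group, $P=MN$ a maximal parabolic subgroup, and $\bar P=M\bar N$ its opposite. Let $\sigma_s$ be a family of unramified twists of a representation $\sigma$ of $M$. Up to translation by a Weyl element, each of our operators has the form
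\[
J(s):\Ind_P^H\sigma_s\to\Ind_{\bar P}^H\sigma_s,\qquad J(s)f(g)=\int_{\bar N}f(\bar ng)\,d\bar n.
\]
Let $R=LU$ be a parabolic subgroup such that $R$ and $\bar P$ are standard for the same minimal parabolic subgroup. Then $PR$ is open in $H$, and $\bar N=(\bar N\cap U)(\bar N\cap L)$. Let $\lambda:\sigma\to\sigma'$ be the projection onto an irreducible quotient of the Jacquet module of $\sigma$ along $M\cap R$. Let $J^L(s)$ be the analogous operator on $\Ind_{P\cap L}^L\sigma'_s$, and let $p$ be the order of its pole.

Let $f_s$ be a section supported in $PR$ whose restriction to the maximal compact subgroup is independent of $s$. Denote the modulus character of $R$ by $\gamma$. For $l\in L$, put
\[
\varphi_s(l)=\gamma(l)^{-1/2}\int_{\bar N\cap U}\lambda(f_s(ul))\,du.
\]
The integrand has compact support, so $\varphi_s$ is holomorphic in $s$. This is the map attached to the open orbit in the geometric lemma \cite[\S5]{BZ}. Thus $\varphi_s\in\Ind_{P\cap L}^L\sigma'_s$, and $\varphi_0$ can be prescribed arbitrarily. We have
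\[
\lambda\bigl(J(s)f_s(l)\bigr)=\gamma(l)^{1/2}\,J^L(s)\varphi_s(l).
\]
This follows from Fubini's theorem in the domain of convergence, and then holds for all $s$ by continuation. Choose $\varphi_0$ outside the kernel of the leading coefficient of $J^L(s)$. Then, for some $l\in L$, the function $J(s)f_s(l)$ has a pole of order at least $p$.

For (1), take $\sigma=\delta\otimes\tau$ and $\sigma'=\delta\otimes\tau_1\otimes\tau_2$. For $M_-(s,\tau)$, choose $L$ so that it merges the blocks of $\delta$ and $\tau_1$. Then $J^L(s)=M_-(s,\tau_1)\otimes1$. For $M_+(s,\tau)$, merge the blocks of $\tau_2$ and $\delta$. Then $J^L(s)=1\otimes M_+(s,\tau_2)$.

For (2), take $\sigma=\delta\otimes\pi$ and $\sigma'=\delta\otimes\tau\otimes\pi'$, and merge the blocks of $\delta$ and $\tau$. Then $J^L(s)=M_-(-s,\tau)\otimes1$, so $p=p_-(\tau)$. This gives the first inequality. Now let $w_0$ be the Weyl element with $w_0\bar Pw_0^{-1}=P$. Up to a fixed isomorphism of the space of $\sigma$, we have $J(s)f_s(l)=M(s,\pi)f_s(w_0l)$. The closed double coset $Pw_0R$ is disjoint from the open one $PR$, so $f_0(w_0l)=0$. If $\pi$ is scalar, it follows that $s^{w(\s)}J(s)f_s(l)$ vanishes at $s=0$. Hence $p<w(\s)$.
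\end{proof}

The next lemma concerns only general linear groups. It can also be deduced from the results of J.~Droschl \cite{Dr}. We give a direct proof.

\begin{lem}\label{lem:GLpole}
We have $p_+(X)=0$ and $\dd(X)=d$. Hence $p_-(X)=d+\kappa(X)$.
\end{lem}

\begin{proof}
For a negative segment $\Gamma$, the integral defining $M_+(s,L(\Gamma))$ converges near $s=0$. So $p_+(X)\le0$. Put $X_j=L(\q+j\Delta)$, which embeds in $X\times\delta^j$. We have $p_+(\delta^j)=j$, because $r_+(\delta)$ is a scalar. Factorization and Lemma~\ref{lem:open}(1) then give $p_+(X_j)=j$ for all $j\ge0$.

Since $X_{j+1}=\soc(X_j\times\delta)$, the same lemma gives $p_-(X_{j+1})\ge p_-(X_j)$. Suppose that $\dd(X_j)>0$. Then $r_-(X_j)$ is not injective, so it vanishes on $X_{j+1}$. Now
\[
M_-(s,X_j\times\delta)=(M_-(s,X_j)\times1)\circ(1\times M_-(s,\delta)).
\]
This operator has a pole of order $p_-(X_j)+1$, and its leading coefficient is a multiple of $r_-(X_j)\times1$. The latter vanishes on $X_{j+1}\times\delta$. Hence $p_-(X_{j+1})=p_-(X_j)$. As $\kappa(X_{j+1})=\kappa(X_j)+2$, we get $\dd(X_{j+1})=\dd(X_j)-1$.

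So $\dd(X)$ is the smallest $j$ with $\dd(X_j)=0$. By \eqref{eq:comm}, this is $d$.
\end{proof}

\subsection{The pole of the normalized operator}

\begin{prop}\label{prop:pole}
The representation $\pi$ is regular if and only if $d\le\mu$. It is scalar if and only if $d<\mu$.
\end{prop}

\begin{proof}
We have $\pi\hookrightarrow X\rtimes T$. By \eqref{eq:w} and Lemma~\ref{lem:GLpole}, $p_-(X)-w(\s)=d-\mu$. So both conditions are necessary, by Lemma~\ref{lem:open}(2).

Conversely, suppose that $d\le\mu$. The case $d=0$ is Lemma~\ref{lem:unit}.

Suppose that $d=1$. Then $T$ is scalar by Lemma~\ref{lem:unit}, and $\dd(X)=1$. So $\pi$ is regular by Lemma~\ref{lem:transfer}(2). If $\mu\ge2$, then $m\ge2$, because $m$ is even when $\Delta$ is bad. In that case $I$ is irreducible by Lemma~\ref{lem:small}(2), so $\pi$ is scalar.

In general, put $h=\lfloor d/2\rfloor$. We have $2h\le m$, again because $m$ is even when $\Delta$ is bad. Choose a matching $f$ for $\q$ that leaves exactly $d$ elements of $A$ unmatched. Consider the graph whose vertices are the indices of $\q$ and whose arrows are $i\to f(i)$. The map $f$ is injective and increases centers, so this graph is a disjoint union of paths. Exactly $d$ of these paths end at an unmatched element of $A$. Let $\q'$ be the sum of the segments on $h$ of them, and let $\q''$ be the sum of the segments on $h$ others. Put $\q^\flat=\q-\q'-\q''$. Restricting $f$, we get
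\[
d_\Delta(\q')\le h,\qquad d_\Delta(\q'')\le h,\qquad d_\Delta(\q^\flat)\le d-2h\le1.
\]
We now take $\q'$ from the negative side of $\s$ and $\q''$ from the positive side. That is, we set
\[
\n=\q'+h\Delta+(\q'')^\vee,\qquad\pi^\flat=L(\s-\n-\n^\vee,\ep).
\]
A positive segment does not precede $\Delta$. So \eqref{eq:defect} gives both $d_\Delta(\n)=0$ and $d_\Delta(\n^\vee)=0$. By Theorem~\ref{thm:LM}, $\dd(L(\n))=0$.

The two integers attached to $\pi^\flat$ are $d^\flat=d_\Delta(\q^\flat)\le1$ and $\mu^\flat=\mu-2h$. They satisfy $d^\flat-\mu^\flat\le d-\mu$. By the cases already treated, $\pi^\flat$ is regular, and it is scalar if $d<\mu$. By Lemma~\ref{lem:transfer}(1), the same holds for $\pi$.
\end{proof}

\subsection{End of the proof}

\begin{lem}\label{lem:scalar}
If $d>0$ and $\pi$ is scalar, then $\pi^\sharp$ does not embed in $I$.
\end{lem}

\begin{proof}
Let $\mathcal A=\C[s]/(s^2)$. Let $\delta_{\mathcal A}$ be the twist of $\delta$ by the $\mathcal A$-valued character $|\det|^s=1+s\log|\det|$, and put $I_{\mathcal A}=\delta_{\mathcal A}\rtimes\pi$. Both $sI_{\mathcal A}$ and $I_{\mathcal A}/sI_{\mathcal A}$ are isomorphic to $I$.

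By Lemma~\ref{lem:unit}, $N(0,\pi)$ is a non-zero scalar $c$. Reduce $N(s,\pi)$ modulo $s^2$, and compose it with the substitution $s\mapsto-s$. We obtain an endomorphism of the representation $I_{\mathcal A}$ that acts by $c$ on $I_{\mathcal A}/sI_{\mathcal A}$ and by $-c$ on $sI_{\mathcal A}$. Hence the projection $I_{\mathcal A}\to I$ splits.

Suppose that $\pi^\sharp\hookrightarrow I$. Then there is a map
\[
\iota:\pi^\sharp\to I_{\mathcal A}\subset\delta_{\mathcal A}\times X\rtimes T
\]
with $s\iota\ne0$. Frobenius reciprocity is $\mathcal A$-linear. So it gives a map from the Jacquet module of $\pi^\sharp$ to $(\delta_{\mathcal A}\times X)\otimes T$ whose image is not killed by $s$. By Lemma~\ref{lem:low}, this image is isomorphic to $L(\q^\sharp)\otimes T$. A central element $z$ of the general linear group therefore acts on it by $\omega(z)$, where $\omega$ is the central character of $\delta\times X$. But $z$ acts on $\delta_{\mathcal A}\times X$ by $\omega(z)(1+s\deg(\Delta)\log|z|)$. So the image is killed by $s$, a contradiction.
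\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for self-dual $\Delta$]
If $d=0$, then $I\simeq\pi^+$ by Lemma~\ref{lem:small}, as required. Suppose that $d>0$. We use Proposition~\ref{prop:pole} to decide between the cases of Proposition~\ref{prop:three}.
\begin{itemize}
\item If $d<\mu$, then $\pi$ is scalar, and Lemma~\ref{lem:scalar} excludes (b) and (c). So $I\simeq\pi^+$, which is irreducible.
\item If $d=\mu$, then $N(0,\pi)$ is a non-scalar endomorphism of $I$. Its square is a non-zero scalar by Lemma~\ref{lem:unit}. So $I$ is decomposable. Since $\pi^+$ is irreducible, this excludes (a) and (c).
\item If $d>\mu$, then $N(s,\pi)$ has a pole. Its leading coefficient is a non-zero endomorphism of $I$, whose square is zero by Lemma~\ref{lem:unit}. In cases (a) and (b), $I$ is semisimple and multiplicity free, so it has no such endomorphism. Hence (c) holds. Finally, $I$ is not semisimple, because it also contains the constituents of $\pi^+$.\qedhere
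\end{itemize}
\end{proof}

\section{Proof in the remaining case}\label{sec:rest}

\subsection{Shortening the segment}
Let $\Delta$, $\rho'$, $k$ and $\pi_0$ be as in Paragraph~\ref{sub:defrest}.

\begin{lem}\label{lem:short}
Put $I_0=L(\Delta^-)\rtimes\pi_0$. Then $\soc(L(\Delta)\rtimes\pi)\simeq S_{\rho'}^{(k+1)}(\soc(I_0))$. If $I_0$ is SI, then so is $L(\Delta)\rtimes\pi$.
\end{lem}

\begin{proof}
Since $\Delta\ne\Delta^\vee$, we have $\rho'\not\simeq(\rho|\cdot|^x)^\vee$. So $I_0$ is $\rho'$-reduced by \eqref{eq:Tadic}. As $\rho'\times L(\Delta)$ is irreducible,
\[
L(\Delta)\rtimes\pi\hookrightarrow L(\Delta)\times\rho'^k\rtimes\pi_0\simeq\rho'^k\times L(\Delta)\rtimes\pi_0\hookrightarrow\rho'^{k+1}\rtimes I_0.
\]
By \eqref{eq:Tadic}, the first and the last of these representations have the same highest $\rho'$-derivative. It has order $k+1$ and equals the semisimplification of $I_0$. So the quotient of the last by the first has zero $(k+1)$-th derivative. On the other hand, an irreducible subrepresentation of $\rho'^{k+1}\rtimes I_0$ has non-zero $(k+1)$-th derivative, by Frobenius reciprocity. Hence the two representations have the same socle.

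Let $\Pi$ be irreducible, with highest derivative $\Pi_0$ of order $k+1$. The summand of its Jacquet module with first factor supported on $\rho'^{k+1}$ is $\rho'^{k+1}\otimes\Pi_0$. So
\[
\operatorname{Hom}(\Pi,\rho'^{k+1}\rtimes I_0)\simeq\operatorname{Hom}(\Pi_0,I_0).
\]
By Paragraph~\ref{sub:der}, $\Pi\mapsto\Pi_0$ is a bijection onto the irreducible $\rho'$-reduced representations, with inverse $S^{(k+1)}_{\rho'}$. This gives the socle. Finally, the multiplicity of $\Pi$ in $L(\Delta)\rtimes\pi$ is at most that of $\Pi_0$ in $I_0$, which gives the last assertion.
\end{proof}

\subsection{End of the proof}
The formula $\soc(L(\Delta)\rtimes\pi)\simeq\Soc(\Delta,\pi)$ now follows for all segments, by induction on the length, from Proposition~\ref{prop:neg}, Section~\ref{sec:sd} and Lemma~\ref{lem:short}.

It remains to prove part (2) of Theorem~\ref{thm:main}. Let $\Delta\ne\Delta^\vee$. We may exchange $\Delta$ and $\Delta^\vee$, so we assume that $c(\Delta)\le0$. Then $L(\Delta)\rtimes\pi$ is SI. For $c(\Delta)<0$ this is Proposition~\ref{prop:neg}. For $c(\Delta)=0$ it follows from Lemma~\ref{lem:short}, since $\Delta^-$ is negative or empty. So $L(\Delta)\rtimes\pi$ is irreducible if and only if its socle and its cosocle are isomorphic. By \eqref{eq:MVW}, this means that $\Soc(\Delta,\pi)\simeq\Soc(\Delta^\vee,\pi)$. The proof of Theorem~\ref{thm:main} is complete.

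\section{Explicit formulas for self-dual derivatives}\label{sec:der}

\subsection{}
Let $\rho$ be self-dual and supercuspidal, and let $\pi=L(\s,\ep)$. We use the notation of Paragraphs~\ref{sub:low} and~\ref{sub:defsd} with $\Delta=[0,0]_\rho$. For the multisegment $\q$, the sets $A$ and $B$ index the segments ending at $\rho|\cdot|^{-1}$ and at $\rho$ respectively. Let
\[
t=|B|-|A|+d
\]
be the number of elements of $B$ missed by a matching of maximal size.

We recall the following facts, due to Jantzen and M\'inguez; see \cite[Theorem 5.11]{LM}. The integer $t$ is the largest one for which $L(\q)\hookrightarrow\rho^t\times L(\q_0)$ for some $\q_0$. This $\q_0$ is unique. It is obtained by removing the end of the $t$ segments of $B$ missed by the best matching. If $t>0$, there is also a unique $\q_1$ with $L(\q)\hookrightarrow\rho\times L(\q_1)$. It is obtained by removing the end of one segment of $B$, and its invariant $t$ is smaller by one. Since $|B|-|A|$ drops by two, the defect of $\q_1$ is $d+1$.

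\begin{thm}\label{thm:der}
Put
\[
j=\max\Bigl\{0,\Bigl\lfloor\frac{\mu-d}{2}\Bigr\rfloor\Bigr\},\qquad e=\max\Bigl\{0,\Bigl\lfloor\frac{\mu-d-1}{2}\Bigr\rfloor\Bigr\}.
\]
Then the highest $\rho$-derivative of $\pi$ has order $t+j$, and
\[
D_\rho^{(t+j)}(\pi)=2^e\cdot L\bigl(\q_0+\q_0^\vee+\rr-2j[0,0]_\rho,\ \ep\bigr).
\]
In particular, $\pi$ is $\rho$-reduced if and only if $t=0$ and $\mu\le d+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we have $\pi\hookrightarrow\rho\rtimes\pi'$ with $\pi'$ irreducible in exactly two situations.
\begin{enumerate}
\item We have $\mu\ge d+2$ and $\pi'=L(\s-2[0,0]_\rho,\ep)$. The invariants of $\pi'$ are $(t,d,\mu-2)$.
\item We have $\mu\le d+1$ and $t>0$, and $\pi'$ is obtained by replacing $\q$ with $\q_1$. The invariants of $\pi'$ are $(t-1,d+1,\mu)$.
\end{enumerate}
If neither applies, $\pi$ is $\rho$-reduced, by Frobenius reciprocity. Starting from $\pi$, we can therefore make $j$ steps of type (1), and then $t$ steps of type (2). We arrive at the irreducible representation $\pi_0$ of the statement, which is $\rho$-reduced. So $\pi\hookrightarrow\rho^{t+j}\rtimes\pi_0$. By \eqref{eq:Tadic}, the highest derivative of $\pi$ has order $t+j$ and is a multiple of $\pi_0$.

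To find the multiplicity, we go back up from $\pi_0$. At each step, \eqref{eq:Tadic} shows that the highest derivative of $\rho\rtimes\pi'$ is twice that of $\pi'$. So the multiplicity doubles when $\rho\rtimes\pi'$ is irreducible. By Theorem~\ref{thm:main}, this happens exactly in the last $e$ steps.

In each earlier step, $\rho\rtimes\pi'$ is reducible. Then either its socle has length two, or its socle is irreducible and, by \eqref{eq:MVW}, occurs at least twice. In both cases, two constituents isomorphic to subrepresentations contribute to the highest derivative. So if the multiplicity is $1$ for $\pi'$, it is $1$ for every irreducible subrepresentation of $\rho\rtimes\pi'$. Hence the multiplicity for $\pi$ is $2^e$.
\end{proof}

\end{document}
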